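\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\LPF}{\mathrm{LPF}}
\newcommand{\PPM}{\mathrm{PPM}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hT}{\widehat{T}}

\title{Prediction by Partial Matching Is a Dictionary Compressor}
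\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prediction by partial matching (PPM) encodes each symbol of a text using
the frequencies of the symbols that followed the same context earlier. It
is the standard representative of statistical compression, which stands
next to Lempel--Ziv parsing (LZ77) and the Burrows--Wheeler transform (BWT)
as one of the three main approaches to lossless compression. Kempa and
Kociumaka [FOCS 2020] proved that BWT is always within a polylogarithmic
factor of the LZ77 size $z$. Statistical methods, by contrast, are commonly
regarded as blind to long repetitions.

We show that interpolated PPM of unbounded order, with plain occurrence
counts and a polynomially small floor on probabilities, outputs between
$\Omega(z)$ and $\Oh(z\log^3 n)$ bits on every text of length $n$. The core
of the proof is that the longest context fails to offer the next symbol only
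$\Oh(\delta\log\delta\max(1,\log\frac{n}{\delta\log\delta}))$ times, where
$\delta\le z$ is the substring complexity. This bound is tight. It extends
to the number of irreducible longest previous factors under every order of
positions that is compatible with shifts, and so it bounds the size of the
order-preserving suffix tree path decompositions of Becker et al.\ [ICALP 2026].

We also show that the result depends on the details of the model. Update
exclusion, PPM$^*$, prediction from the most recent match, and context tree
weighting can each be worse than LZ77 by a polynomial factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Most lossless compressors descend from one of three ideas. Dictionary
methods, led by LZ77~\cite{LZ77}, replace a repeated fragment with a
reference to another occurrence. Block-sorting methods apply the
Burrows--Wheeler transform~\cite{BWT}. Statistical methods predict the next
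symbol and pass the prediction to an arithmetic coder. The classical
statistical method is prediction by partial matching (PPM)~\cite{CW84}. It
records which symbols have followed each \emph{context}, that is, each suffix
of the text read so far, and it trusts long contexts more than short ones.
The same models are known in language processing as smoothed $n$-gram
models~\cite{CG99}.

On highly repetitive data, such as collections of genomes or of document
versions, the usual yardstick is the number $z$ of LZ77 phrases; see the
survey~\cite{Nav21}. For a long time it was not known how BWT compares with
it. Kempa and Kociumaka~\cite{KK20} showed that the number $r$ of runs in the
BWT of a length-$n$ text is $\Oh(z\log^2 n)$, which placed two of the three
families in one class.

The third family is usually placed outside of this class. The reason given is
that statistical compressors are governed by the $k$th order empirical
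entropy, which barely changes when a text is concatenated with
itself~\cite{KK20,KN13,Nav21}. This argument applies to models of bounded
order. However, PPM has been used with contexts of unbounded length since the
1990s~\cite{CT97}, and unbounded contexts have recently returned in the
$\infty$-gram language model~\cite{Liu24}. Such a model can see a repetition
of any length. It is less clear that it can profit from it. Unlike LZ77, it
does not look ahead, it cannot name a source, and it pays for every symbol.
This leaves the following question:
\begin{center}
\emph{Does PPM of unbounded order compress every text nearly as well as LZ77?}
\end{center}

We are not aware of an earlier bound on the output size of PPM in terms of
$z$. Jordon and Moser~\cite{JM20} gave a particular sequence that PPM$^*$
compresses and LZ78 does not. Closer to our work, Kosoy~\cite{Kos26} designed
a predictor that takes a plurality vote over the earlier occurrences of the
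current LZ77 phrase, and showed that it makes $\Oh(z\log n)$ mistakes; see
also~\cite{Avn26}. That predictor has the LZ77 parsing built in, so it resets
its context at most $z$ times. PPM shortens its context whenever the longest
one fails, and the main difficulty is to count these failures.

The same count appears in text indexing, as the number of irreducible values
in the longest previous factor (LPF) array. Becker et al.~\cite{STPD} proposed
it as a repetitiveness measure and pointed out its connection with PPM$^*$.
They associate such a measure, and an index of that size on top of the text,
with every \emph{order-preserving} priority on text positions. For the
lexicographic and colexicographic priorities, they bound it by the number of
BWT runs of the text and of its reverse, respectively. The priority relevant
to PPM is the left-to-right order, which these bounds do not cover.

\paragraph{Our Contribution}
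We answer the question positively for interpolated PPM with plain counts and
any of the classical estimators A, C, and D (Definition~\ref{def:ppm}). The
only addition to the textbook formula is a polynomially small floor on the
probabilities, of the kind imposed by finite-precision arithmetic. We prove
that the output has $\Omega(z)$ and $\Oh(\delta\log^3 n)$ bits, where
$\delta\le z$ is the substring complexity~\cite{KNP23,RRRS13}. In machine
words, this is the same as the bound of~\cite{KK20} for BWT. The proof rests on
the bound
\[
  p=\Oh\left(\delta\log\delta\max\left(1,\log\tfrac{n}{\delta\log\delta}\right)\right)
\]
for the number $p$ of irreducible LPF values under \emph{any} order of
positions compatible with shifts. These results have the following
consequences.
\begin{enumerate}
\item LZ77, run-length BWT, and PPM are within polylogarithmic factors of one
  another on every text. In particular, reversing the text changes the output
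  size of PPM by an $\Oh(\log^3 n)$ factor at most.
\item Guessing the most frequent continuation of the longest repeated suffix,
  as the $\infty$-gram model does, leads to $\Oh(z\log^3 n)$ mistakes.
\item The order-preserving suffix tree path decompositions of~\cite{STPD} all
  have size $\Oh(\delta\log^2 n)$.
\item The whole LPF array can be stored in $\Oh(\delta\log^2 n)$ words and
  computed from the LZ77 parsing in $\Oh(z\log^6 n)$ time.
\end{enumerate}

From~\cite{KK20} we take the idea of treating each range $[\ell\dd2\ell)$ of
lengths separately and averaging over $\Theta(\ell)$ shifts. The charging
argument there uses the fact that the suffixes with a given prefix are
contiguous in the lexicographic order, which fails for the left-to-right
order. We replace it by a lemma on arbitrarily ordered points in a product of
two tries (Lemma~\ref{lm:corners}). Periodic fragments are handled as in the
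construction of string synchronizing sets~\cite{KK19}. The telescoping of
counts in Section~\ref{sec:code} is the log-loss form of the halving argument
used in~\cite{Kos26}.

In terms of $n$ and $\delta$, our bound on $p$ is tight whenever it is below
the trivial bound $n$, and our bound on the output size is tight for
$\delta\le n^{1-\Omega(1)}$. Two limitations remain. First, we do not determine
the worst case in terms of $z$: our upper and lower bounds differ by a factor
of $\log n$. Second, the theorem does not cover all statistical models. This
is unavoidable, since we show that several well-known ones are polynomially
worse than LZ77.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} defines the model and the LPF array.
Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and the lower
bounds. Section~\ref{sec:algo} gives the conversion from LZ77 to the LPF array.

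\section{Preliminaries}\label{sec:prelim}

We fix a text $T[1\dd n]$, $n\ge2$, over an alphabet $\Sigma$ of size $\sigma$,
where $2\le\sigma\le n^{\Oh(1)}$. A \emph{fragment} $T[i\dd j]=T[i\dd j+1)$ is a
substring together with its position. We write $\lcp(U,V)$ for the length of
the longest common prefix of $U$ and $V$, and $\per(S)$ for the shortest period
of $S$. By the periodicity lemma~\cite{FW65}, a string of length at least
$q+q'-1$ with periods $q$ and $q'$ has period $\gcd(q,q')$. Logarithms are
binary. Inside asymptotic bounds, $\log x$ stands for $\max(1,\log x)$.

The number $z$ of LZ77 phrases is the least number of fragments into which $T$
can be cut so that each is a single symbol or has an occurrence starting
further to the left. If $d_m$ is the number of distinct length-$m$ substrings of
$T$, then $\delta=\max_m d_m/m$. It is invariant under reversal and satisfies
$\delta\le z$~\cite{KNP23,RRRS13}.

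\paragraph{The Model}
For $i\in[1\dd n+1]$, a string $X$, and a symbol $a$, let $c_i(X,a)$ be the
number of occurrences of $Xa$ in $T[1\dd i)$, and let $c_i(X)=\sum_a c_i(X,a)$.
For $1\le s\le i\le n$, we have
\begin{equation}\label{eq:count}
  c_{i+1}(T[s\dd i])=c_i(T[s\dd i),T[i]),
\end{equation}
because both sides count the occurrences of $T[s\dd i]$ in $T[1\dd i)$. The
\emph{order-$k$ context} at position $i$ is $T[i-k\dd i)$. Let $k_i$ be the
largest $k$ with $c_i(T[i-k\dd i))>0$, and let $k_1=-1$.

\begin{definition}[Interpolated PPM of unbounded order]\label{def:ppm}
Fix constants $\alpha,\beta\ge0$ and $\theta\in[0,1)$, not all zero. At position
$i$, let $P_{i,-1}$ be the uniform distribution on $\Sigma$. For $k\in[0\dd k_i]$,
let $X$ be the order-$k$ context, let $t=|\{a:c_i(X,a)>0\}|$, and set
\[
  P_{i,k}(a)=\frac{\max(0,c_i(X,a)-\theta)+(\alpha+(\beta+\theta)t)\,P_{i,k-1}(a)}
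                  {c_i(X)+\alpha+\beta t}.
\]
The prediction and the code length are
\[
  Q_i(a)=\frac{i}{i+1}P_{i,k_i}(a)+\frac{1}{(i+1)\sigma},\qquad
  \PPM(T)=\sum_{i=1}^n\log\frac1{Q_i(T[i])}.
\]
\end{definition}

The choices $(\alpha,\beta,\theta)=(1,0,0)$, $(0,1,0)$, and $(0,0,\frac12)$ give
the interpolated forms of the estimators A, C (Witten--Bell), and D (absolute
discounting); see~\cite{Bun97,CG99}. The second term of $Q_i$ is the floor.
Given $n$, an arithmetic coder represents $T$ in $\PPM(T)+\Oh(1)$ bits. Our
hidden constants may depend on $\alpha$, $\beta$, and $\theta$.

Since $1\le t\le c_i(X)$, the coefficient of $P_{i,k-1}$ in $P_{i,k}$ is at most
\[
  \rho:=1-\frac{1-\theta}{1+\alpha+\beta}<1.
\]
We call position $i$ an \emph{escape} if $i=1$ or $c_i(T[i-k_i\dd i),T[i])=0$. For
$i>1$, this holds if and only if \emph{some} context $X$ at $i$ has $c_i(X)>0$ and
$c_i(X,T[i])=0$. Let $\nu$ be the number of escapes.

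\paragraph{Longest Previous Factors}
The next notion follows the order-preserving permutations of~\cite{STPD}.

\begin{definition}
A linear order $\prec$ on $[1\dd n]$ is \emph{consistent} if, whenever
$T[i\dd i+k]=T[j\dd j+k]$, we have $i\prec j$ if and only if $i+k\prec j+k$.
\end{definition}

Examples are the left-to-right order, the lexicographic order of suffixes, and
the colexicographic order of prefixes. Fix a consistent order. A non-empty
fragment starting at $i$ is a \emph{copy} if the same string occurs at some
position $i'\prec i$, and it is \emph{primary} otherwise. Every non-empty
substring has exactly one primary occurrence. By consistency, a fragment that
contains a primary fragment is primary.

Let $\LPF[i]$ be the length of the longest copy starting at $i$, or $0$ if there
is none. The sequence $i+\LPF[i]$ is non-decreasing. The value $\LPF[i]$ is
\emph{irreducible} if $i=1$ or $\LPF[i]\ne\LPF[i-1]-1$. We denote the number of
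irreducible values by $p$. It equals the number of distinct values of $i+\LPF[i]$.

\begin{observation}\label{obs:escapes}
For the left-to-right order, the escapes are exactly the values $i+\LPF[i]$ not
exceeding $n$. Hence $\nu\le p\le\nu+1$.
\end{observation}
\begin{proof}
We have $1+\LPF[1]=1$. For $e\in[2\dd n]$ and $i\le e$, the equality $i+\LPF[i]=e$
says that $X=T[i\dd e)$ satisfies $c_e(X)>0$ and $c_e(X,T[e])=0$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{Basic Upper Bound}\label{sec:basic}

We begin with the bound $p=\Oh(\delta\log^2 n)$, whose proof contains the main
idea. Anchor a maximal copy at a position inside it. The copy then extends as
far to the left and to the right as some earlier position allows. The following
lemma counts such configurations without reference to a text.

Consider a linearly ordered set of \emph{points}. Each point $x$ carries two
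strings $U_x$ and $V_x$. The strings $U_x$ are distinct and of equal length, and so
are the strings $V_x$. Let $L(x,y)=\lcp(U_x,U_y)$ and $R(x,y)=\lcp(V_x,V_y)$, and let
$\first_y(l,r)$ be the smallest point $w$ with $L(w,y)\ge l$ and $R(w,y)\ge r$. An
ordered pair $(x,y)$ of distinct points, with $l=L(x,y)$ and $r=R(x,y)$, is a
\emph{corner} if
\[
  \first_y(l,r)=x\qquad\text{and}\qquad\first_y(l+1,r)=\first_y(l,r+1)=y.
\]
In particular, $x$ is then smaller than $y$.

\begin{lemma}\label{lm:corners}
A set of $N\ge1$ points has at most $2N\log N$ corners.
\end{lemma}
\begin{proof}
A corner $(x,y)$ is determined by $y$ and $R(x,y)$. Indeed, let $(x',y)$ be a
corner with $R(x',y)=R(x,y)=r$ and, by symmetry, $L(x',y)\ge L(x,y)=l$. A strict
inequality would contradict $\first_y(l+1,r)=y$, so $x'=\first_y(l,r)=x$. In the
same way, the corner is determined by $y$ and $L(x,y)$. Note also that a corner
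remains a corner when other points are deleted.

We use induction on $N$. The case $N=1$ is trivial. For $N\ge2$, consider the trie
of the strings $V_x$, and let $v$ be its deepest node with more than $N/2$ points
below it. This node is not a leaf. Let $I$ be the set of points below $v$. We
partition the points into \emph{parts}: one for each child of $v$, and one for
the complement of $I$. Each part has at most $N/2$ points, so at most
$2N(\log N-1)$ corners have both points in one part. There are two kinds of
remaining corners $(x,y)$.
\begin{enumerate}
\item $x\in I$. Then $R(x,y)$ depends only on $y$: it is the depth of the lowest
  common ancestor of $v$ and the leaf $V_y$. There are at most $N$ such corners.
\item $x\notin I$ and $y\in I$. Let $u$ be the node at which $U_x$ and $U_y$ diverge in
  the trie of the strings $U_w$. Every point $w\in I$ below $u$ satisfies
  $L(w,y)\ge L(x,y)$ and $R(w,y)\ge\mathrm{depth}(v)>R(x,y)$. By the definition of a
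  corner, $y$ is therefore the smallest point of $I$ below $u$. Thus $u$ determines
  both $y$ and $L(x,y)$, and hence the corner. The trie has fewer than $N$
  branching nodes, so there are fewer than $N$ such corners.
\end{enumerate}
The total is at most $2N\log N$.
\end{proof}

To apply the lemma, fix a consistent order and $\ell\in[1\dd n]$. Let $\hT$ be $T$
extended infinitely in both directions with a new symbol $\bot$, and let
$\widehat d_m$ be the number of its distinct length-$m$ substrings. This number is
non-decreasing in $m$, and $m\le\widehat d_m\le\min(d_m+2m,\,n+m)$. Consequently,
\begin{equation}\label{eq:Delta}
  \Delta_\ell:=\widehat d_{5\ell}/\ell\qquad\text{satisfies}\qquad
  5\le\Delta_\ell\le\min(15\delta,\,6n/\ell).
\end{equation}
The \emph{window} of an occurrence of a string $X$ at position $h$ of $\hT$ is the
string $\hT[h-2\ell\dd h+|X|+2\ell)$. Let $N(X)$ be the number of distinct windows
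of the occurrences of $X$.

Let $\M_\ell$ be the set of fragments $T[i\dd i+\LPF[i])$ such that
$\LPF[i]\in[\ell\dd2\ell)$ is irreducible, $i>1$, and $i+\LPF[i]\le n$. The last two
conditions exclude at most two values. The fragments in $\M_\ell$ have distinct
starting positions and distinct ending positions.

\begin{observation}\label{obs:maximal}
Let $W\in\M_\ell$ be preceded by $a$ and followed by $b$. Then $W$ is a copy, whereas
the fragments $aW$ and $Wb$ are primary. In $\hT$, the primary occurrence of $W$ is
preceded by a symbol $a'\ne a$ and followed by a symbol $b'\ne b$.
\end{observation}
\begin{proof}
The first claim restates the definitions. If $a'=a$, then $aW$ would be a copy by
consistency. If $b'=b$, then $Wb$ would be a copy.
\end{proof}

\begin{lemma}\label{lm:anchor}
For every non-empty substring $X$ of $T$, there are at most $2N(X)\log N(X)$ pairs
consisting of a fragment $W\in\M_\ell$ and an occurrence of $X$ inside $W$.
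\end{lemma}
\begin{proof}
We create a point for each distinct window $UXV$. Its strings are the reverse of
$U$ and $V$, each followed by a terminator unique to the point. The \emph{key} of
the point is the $\prec$-smallest position of an occurrence of $X$ with this
window, and points are ordered by their keys.

Let $y$ be the window of the occurrence of $X$ at position $h$, and let
$l,r\le2\ell$ be such that $F=T[h-l\dd h+|X|+r)$ lies within $T$. The points $w$ with
$L(w,y)\ge l$ and $R(w,y)\ge r$ are the windows at the positions $j+l$, where $j$
ranges over the occurrences of $F$. Their keys are among these positions. By
consistency, $j+l$ is smallest when $j$ is the primary occurrence of $F$. Thus
$\first_y(l,r)$ is the window at offset $l$ in the primary occurrence of $F$.

Now let $W=T[h-l\dd h+|X|+r)\in\M_\ell$, so that $l,r<2\ell$, and let $x$ be the window
at offset $l$ in the primary occurrence of $W$. By Observation~\ref{obs:maximal},
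$L(x,y)=l$ and $R(x,y)=r$. Applying the previous paragraph to $W$, $aW$, and $Wb$
shows that $(x,y)$ is a corner. This corner determines $l$, $r$, and the string
$aW$. Since the fragment $aW$ is primary, it also determines the position of $W$.
The claim follows from Lemma~\ref{lm:corners}.
\end{proof}

\begin{theorem}\label{th:basic}
For every text and every consistent order, $p=\Oh(\delta\log^2 n)$.
\end{theorem}
\begin{proof}
Sum Lemma~\ref{lm:anchor} over the single symbols $X$ occurring in $T$. Each
$W\in\M_\ell$ is counted at least $\ell$ times. Moreover, $N(X)\le n$ and
$\sum_XN(X)\le\widehat d_{4\ell+1}\le\ell\Delta_\ell$. Hence
$|\M_\ell|\le2\Delta_\ell\log n=\Oh(\delta\log n)$. It remains to sum over the powers
of two $\ell\le n$ and to add the $d_1\le\delta$ values equal to $0$.
\end{proof}

\subsection{Tighter Upper Bound}\label{sec:tighter}

To replace $\log n$ by $\log\delta$, we use longer anchors $X$, for which $N(X)$ is
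small. Assume that $\ell\ge6$ and let $\tau=\lfloor\ell/2\rfloor$. In this subsection, a
string $S$ is \emph{periodic} if $\per(S)\le\tau/3$. A \emph{break} is a nonperiodic
string of length $\tau$ whose prefix or suffix of length $\tau-1$ is periodic.

\begin{fact}\label{fct:union}
If two periodic fragments share at least $\frac23\tau-1$ positions, then their
union is periodic.
\end{fact}
\begin{proof}
Let $q,q'\le\tau/3$ be their periods. The common part has period $\gcd(q,q')$ by
the periodicity lemma. Its length is at least $\max(q,q')$, so this period extends
to both fragments and to their union.
\end{proof}

\begin{lemma}\label{lm:sparse}
Let $\X$ be the set of all breaks, or a set consisting of one nonperiodic string
of length $\tau$. Then $\sum_{X\in\X}N(X)=\Oh(\Delta_\ell)$.
\end{lemma}
\begin{proof}
We first show that no three occurrences of strings from $\X$ in $\hT$ start within
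distance $\tau/3$ of one another. For a single string, even two such occurrences
would make it periodic. Among three breaks, two have a periodic suffix of length
$\tau-1$, or two have such a prefix. In the former case, the union of the two
suffixes is periodic by Fact~\ref{fct:union}, and it contains the later of the two
breaks. This is a contradiction, and the latter case is symmetric.

Let $g=\lfloor\tau/3\rfloor$. Each window of a string from $\X$ contains a symbol other
than $\bot$, so it has a leftmost occurrence in $\hT$. Sort the starting positions of
these occurrences and keep every second one. The kept positions are more than $g$
apart. For a kept position $h$ and $k\in[0\dd g]$, the fragment
$\hT[h-k\dd h-k+5\ell)$ contains the window starting at $h$, so it is a leftmost
occurrence too. These fragments start at distinct positions, and so they are
distinct strings. Hence at most $\widehat d_{5\ell}/(g+1)=\Oh(\Delta_\ell)$ positions
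were kept.
\end{proof}

\begin{lemma}\label{lm:scale}
For every $\ell\in[1\dd n]$, we have $|\M_\ell|=\Oh(\Delta_\ell\min(\ell,\log\Delta_\ell))$.
\end{lemma}
\begin{proof}
We use the notation of Observation~\ref{obs:maximal}. Let $aW$ start at position
$h$. We claim that
\begin{equation}\label{eq:inj}
  \text{the string }\hT[h\dd h+2\ell)\text{ determines the fragment }W\in\M_\ell.
\end{equation}
Indeed, this string has $aW$ as a prefix, so $h$ is its $\prec$-smallest occurrence.
It follows that $|\M_\ell|\le\widehat d_{2\ell}\le\ell\Delta_\ell$, which also settles the
case $\ell<6$. For $\ell\ge6$, we classify each $W\in\M_\ell$ by its length-$\tau$
fragments, of which there are more than $\ell/2$.
\begin{enumerate}
\item \emph{None of them is periodic.} Sum Lemma~\ref{lm:anchor} over the
  nonperiodic substrings $X$ of length $\tau$. We have $N(X)=\Oh(\Delta_\ell)$ by
  Lemma~\ref{lm:sparse}, and $\sum_XN(X)\le\ell\Delta_\ell$. Each $W$ is counted more than
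  $\ell/2$ times, so there are $\Oh(\Delta_\ell\log\Delta_\ell)$ such fragments.
\item \emph{Some, but not all, are periodic.} Then $W$ contains a break. Summing
  Lemma~\ref{lm:anchor} over the breaks occurring in $T$ and using
  Lemma~\ref{lm:sparse}, we again get $\Oh(\Delta_\ell\log\Delta_\ell)$.
\item \emph{All are periodic.} Then $W$ is periodic by Fact~\ref{fct:union}. If $aW$
  is nonperiodic, then its length-$\tau$ prefix is a break, again by
  Fact~\ref{fct:union}. By~\eqref{eq:inj}, the window of this break determines $W$, so
  Lemma~\ref{lm:sparse} leaves $\Oh(\Delta_\ell)$ possibilities. The case in which $Wb$ is
  nonperiodic is symmetric.

  Suppose that both $aW$ and $Wb$ are periodic. By the periodicity lemma, every
  period of $W$ not exceeding $\tau/3$ is a multiple of $\per(W)$. Hence only one
  symbol on each side extends $W$ to a periodic string. In particular, the string
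  $W$ determines $aW$, and thus also the position of $W$. Moreover, at the primary
  occurrence of $W$, both $a'W$ and $Wb'$ are nonperiodic. So $a'W$ begins with a
  break, and $W$ can be read from the window of this break as the longest
  periodic string following $a'$. There are again $\Oh(\Delta_\ell)$ possibilities.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{th:tight}
For every text and every consistent order,
\[
  p=\Oh\left(\delta\log\delta\max\left(1,\log\tfrac{n}{\delta\log\delta}\right)\right).
\]
The same bound holds for the number $\nu$ of escapes.
\end{theorem}
\begin{proof}
At most $\delta+2$ irreducible values are equal to $0$ or are excluded from the sets
$\M_\ell$ at the ends of the text. For the others, we sum Lemma~\ref{lm:scale} over the
powers of two $\ell\le n$, using~\eqref{eq:Delta}. The terms with $\ell\le\log\delta$ are
$\Oh(\delta\ell)$, and the terms with $\ell>n/\delta$ are $\Oh(\frac n\ell\log\delta)$. Both
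groups are geometric series with sum $\Oh(\delta\log\delta)$. There are
$\Oh(\max(1,\log\frac n{\delta\log\delta}))$ remaining terms, each $\Oh(\delta\log\delta)$. The
bound on $\nu$ follows from Observation~\ref{obs:escapes}.
\end{proof}

\subsection{Upper Bound on the Code Length}\label{sec:code}

The floor limits the cost of an escape to $\Oh(\log n)$ bits. We now show that a
whole stretch between two escapes also costs $\Oh(\log n)$ bits, however long it is.
Call a maximal interval of positions without an escape a \emph{phase}. There are at
most $\nu$ phases.

\begin{lemma}\label{lm:phase}
For every phase $[u\dd v]$, the fragment $T[u\dd v]$ has an earlier occurrence, and
\[
  \sum_{i=u}^v\log\frac1{P_{i,k_i}(T[i])}\le\frac{\kappa\log n+\log\sigma}{1-\rho},
  \qquad\text{where }\kappa=1+\log\frac1{1-\theta}.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:count}, we have $k_{i+1}=k_i+1$ whenever $i$ is not an escape. Hence the
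longest context starts at the same position $s=i-k_i$ for all $i\in[u\dd v]$. Since $v$
is not an escape, $T[s\dd v]$ has an earlier occurrence, and so does $T[u\dd v]$.

For $i\in[u\dd v]$ and $j\in[0\dd k_i]$, let $X=T[s+j\dd i)$, let $t$ be the number of
symbols $a$ with $c_i(X,a)>0$, and define
\[
  f_{i,j}=\frac{c_i(X,T[i])}{c_i(X)},\qquad
  g_{i,j}=\frac{c_i(X,T[i])-\theta}{c_i(X)-\theta t}.
\]
Both are positive, because $i$ is not an escape. We claim that
$g_{i,j}\ge f_{i,j}^{\kappa}$. If $f_{i,j}\ge1/t$, then cross-multiplying gives
$g_{i,j}\ge f_{i,j}$. Otherwise $t\ge2$ and $f_{i,j}<\frac12$, so
$g_{i,j}\ge(1-\theta)f_{i,j}\ge f_{i,j}^\kappa$.

Unrolling Definition~\ref{def:ppm} expresses $P_{i,k_i}(T[i])$ as a convex combination of
the numbers $g_{i,j}$ and $1/\sigma$. The weight of $g_{i,j}$ is at most $\rho^j$, and the
weight of $1/\sigma$ is at most $\rho^{k_i+1}$. By Jensen's inequality,
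\[
  \log\frac1{P_{i,k_i}(T[i])}\le\rho^{k_i+1}\log\sigma+\kappa\sum_{j=0}^{k_i}\rho^j\log\frac1{f_{i,j}}.
\]
We sum this over the phase. The values $k_i$ are distinct, so the first terms add up
to at most $\log\sigma/(1-\rho)$. For a fixed $j$, the number $f_{i,j}$ is defined for
$i\in[u'\dd v]$, where $u'=\max(u,s+j)$. If this range is non-empty,
then~\eqref{eq:count} gives
\begin{equation}\label{eq:telescope}
  \prod_{i=u'}^vf_{i,j}=\prod_{i=u'}^v\frac{c_{i+1}(T[s+j\dd i])}{c_i(T[s+j\dd i))}
  =\frac{c_{v+1}(T[s+j\dd v])}{c_{u'}(T[s+j\dd u'))}\ge\frac1n.
\end{equation}
Thus the second terms add up to at most $\kappa\log n/(1-\rho)$.
\end{proof}

\begin{theorem}\label{th:ppm}
Every text satisfies $\PPM(T)=\Omega(z)$ and
\[
  \PPM(T)=\Oh\left(\delta\log\delta\max\left(1,\log\tfrac{n}{\delta\log\delta}\right)\log n\right)
  =\Oh(z\log^3n).
\]
\end{theorem}
\begin{proof}
An escape costs at most $\log((n+1)\sigma)$ bits. At every other position we use
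$Q_i\ge\frac i{i+1}P_{i,k_i}$. The factors $\frac i{i+1}$ cost at most $\log(n+1)$ bits in
total. By Lemma~\ref{lm:phase}, $\PPM(T)=\Oh(\nu\log n)$, and the upper bound follows from
Theorem~\ref{th:tight}.

The escapes and the phases cut $T$ into single symbols and fragments with earlier
occurrences, so $z\le2\nu$. At an escape $i\ge2$, we have $P_{i,k_i}(T[i])\le\rho$, and hence
$Q_i(T[i])\le(2\rho+1)/3<1$. Also $Q_1(T[1])\le\frac12$. Therefore
$\PPM(T)=\Omega(\nu)=\Omega(z)$.
\end{proof}

\subsection{Further Upper Bounds}

PPM reads the text in one direction, but $\delta$ does not depend on the direction.
Since $\delta\le z=\Oh(\PPM(T))$, Theorem~\ref{th:ppm} gives the first claim below. The
second one also uses the bounds $\delta=\Oh(r)$ and $r=\Oh(\delta\log^2n)$
from~\cite{KK20}.

\begin{corollary}
The reverse $\overline T$ of $T$ satisfies $\PPM(\overline T)=\Oh(\PPM(T)\log^3n)$. If $r$ is
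the number of runs in the BWT of $T$, then $\PPM(T)=\Oh(r\log^3n)$ and
$r=\Oh(\PPM(T)\log^2n)$.
\end{corollary}

The next bound needs neither smoothing nor a floor.

\begin{corollary}
The predictor that guesses, at each position $i>1$, a symbol $a$ maximizing
$c_i(T[i-k_i\dd i),a)$ makes at most $\nu(1+\log n)=\Oh(\delta\log^3n)$ mistakes.
\end{corollary}
\begin{proof}
A mistake at a position $i$ within a phase implies $f_{i,0}\le\frac12$.
By~\eqref{eq:telescope}, this happens at most $\log n$ times per phase.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first show that Theorems~\ref{th:tight} and~\ref{th:ppm} are tight in terms of $n$ and
$\delta$. We then turn to other statistical models.

\subsection{Lower Bound for the Number of Escapes}

Our texts are a variant of those used in~\cite{KK20} for BWT runs. Let $\bin_b(i)$ be
the $b$-bit representation of $i$. For $k\ge0$, let $Z_k$ consist of $2^kb$ copies of the
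symbol $\mathtt2$ enclosed between two symbols $\#$.

\begin{lemma}\label{lm:family}
For all integers $b,K\ge1$, the text
\[
  T_{b,K}=\bigodot_{k=0}^{K-1}\ \bigodot_{i=0}^{2^b-1}\big(\bin_b(i)\cdot Z_k\cdot\bin_b(i)\big)
\]
has $n=\Theta(2^{b+K}b)$ and $\delta=\Oh(2^b)$. For each $k$, the part with index $k$ has
$b2^{b-1}$ positions $e$ at which some non-empty context $X$ satisfies $c_e(X)>0$ and
$c_e(X,T_{b,K}[e])=0$. In particular, $\nu\ge Kb2^{b-1}$.
\end{lemma}
\begin{proof}
Part $k$ has length $\Theta(2^{b+k}b)$, which gives $n$. A substring of length $m<b$
contains at most one $\#$. It consists of bits only, of $\mathtt2$s only, or of bits and
$\mathtt2$s separated by $\#$. Hence $d_m=\Oh(2^m)=\Oh(2^b)$. For $m\ge b$, the parts with
$2^kb<2m$ have total length $\Oh(2^bm)$. A length-$m$ substring starting in a later part
occurs in
\[
  \mathtt2^m\,\#\,\bin_b(i)\,\bin_b((i+1)\bmod2^b)\,\#\,\mathtt2^m
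\]
for some $i$. Thus $d_m=\Oh(2^bm)$.

Fix $k$ and $i$, and let $\bin_b(i)=P\mathtt1S$. The block with index $i$ contains
$SZ_kP\mathtt1$. The context $X=SZ_kP$ occurs in the earlier block whose index has
representation $P\mathtt0S$. On the other hand, $Z_k$ occurs only in the middle of the
blocks of part $k$, and $SZ_kP\mathtt1$ reveals all the bits of the index. So $X\mathtt1$
has no earlier occurrence. We obtain one position for each $\mathtt1$ in each
$\bin_b(i)$, which is $b2^{b-1}$ positions.
\end{proof}

Setting $b=\lceil\log D\rceil$ and $K=\max(1,\lceil\log\frac N{D\log D}\rceil)$ gives the following.

\begin{theorem}\label{th:lower}
For all $D\ge2$ and $N\ge D\log D$, there is a text over four symbols with $n=\Theta(N)$,
$\delta=\Oh(D)$, and $\nu=\Omega(D\log D\max(1,\log\frac N{D\log D}))$.
\end{theorem}

\subsection{Lower Bound for the Code Length}

An escape is expensive if many orders fail at once. We arrange this by stretching
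the text.

\begin{theorem}\label{th:lower-code}
For every constant $\varepsilon>0$, every sufficiently large $N$, and
$2\le D\le N^{1-\varepsilon}$, there is a text $T$ over five symbols with $n=\Theta(N)$,
$\delta=\Oh(D)$, and $\PPM(T)=\Omega(D\log D\log^2N)$.
\end{theorem}
\begin{proof}
Let $g=\lceil\log N\rceil$, and let $T_{b,K}$ be the text of Theorem~\ref{th:lower} for the
parameters $D$ and $N/g$. Then $K=\Theta(\log N)$. Let $T=\varphi(T_{b,K})$, where
$\varphi(c)=\mathtt x^gc$ for a new symbol $\mathtt x$.

A substring of $T$ of length $m\le g+1$ has at most one symbol other than $\mathtt x$, so
there are $\Oh(m)$ of them. For larger $m$, each length-$m$ substring lies in the image of
a substring of $T_{b,K}$ of length $\min(|T_{b,K}|,\lceil\frac m{g+1}\rceil+1)$. There are
$\Oh(Dm/g)$ such images, and each has $\Oh(g)$ substrings of length $m$. Hence
$\delta=\Oh(D)$.

Consider a position $e$ and a context $X$ given by Lemma~\ref{lm:family} in a part with
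$k\ge K/2$. Let $i=(g+1)e\ge2^{K/2}$ be the corresponding position of $T$. The string
$\varphi(X)\mathtt x^g$ is a context at $i$, and so are the strings obtained from it by
deleting up to $g$ leading symbols. All these $g+1$ contexts have occurred before. None
has been followed by $T[i]$, as this would give an earlier occurrence of
$X\cdot T_{b,K}[e]$ in $T_{b,K}$. Thus $T[i]$ has count $0$ at the $g+1$ highest orders, and
\[
  Q_i(T[i])\le\rho^{g+1}+2^{-K/2}=N^{-\Omega(1)}.
\]
There are $\Omega(D\log D\log N)$ such positions, and each costs $\Omega(\log N)$ bits.
\end{proof}

In terms of $z$, these texts give less. Every text over a constant alphabet has
$z=\Oh(n/\log n)$, so $T_{b,1}$ has $\nu=\Omega(z\log n)$. Stretching it with $g=b$ changes $z$
by a constant factor and makes a constant fraction of these escapes cost $\Omega(\log n)$
bits, so $\PPM(T)=\Omega(z\log^2n)$ is possible. Both bounds are a factor of $\log n$ below
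our upper bounds.

\subsection{Lower Bounds for Other Statistical Models}

The floor in Definition~\ref{def:ppm} is necessary. Without it, the last symbol of
$\mathtt0^{n-1}\mathtt1$ would receive probability at most $\rho^{n-1}$. We now consider
three common variations of the model.
\begin{itemize}
\item \emph{Update exclusion}, as in Kneser--Ney smoothing~\cite{CG99}, replaces
  $c_i(X,a)$ in Definition~\ref{def:ppm} by the number of distinct symbols that precede
  the occurrences of $Xa$ in $T[1\dd i)$. The beginning of the text counts as a symbol.
\item \emph{PPM$^*$}~\cite{CT97} starts from the shortest context that has been followed
  by exactly one distinct symbol, if there is one. If this context has occurred $c$
  times, that symbol receives probability $c/(c+1)$.
\item The \emph{most recent match} rule guesses the symbol that followed the latest
  earlier occurrence of the longest repeated context.
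\end{itemize}

\begin{proposition}
There are arbitrarily long texts with $z=\Oh(\sqrt n)$ on which PPM with update exclusion
and PPM$^*$ output $\Omega(n)$ bits, with or without the floor, and the most recent match
rule makes $\Omega(n)$ mistakes.
\end{proposition}
\begin{proof}
Take distinct symbols $a_1,\ldots,a_m,b_1,\ldots,b_m,\#$. Let $A_j=a_j\cdots a_1$ and
$B_t=b_1\cdots b_t$, and define
\[
  T=(A_mB_m\#)(A_mB_{m-1}\#)\cdots(A_mB_1\#)\cdot\bigodot_{j=1}^{m-1}(A_jB_m\#)^2.
\]
Then $n=\Theta(m^2)$. Each block after the first needs at most two phrases, so $z=\Oh(m)$.
Fix $j,t\in[1\dd m)$.

Consider the position following $X=A_jB_t$ in the first of the two blocks $A_jB_m\#$. The
string $\#a_j$ has no earlier occurrence, so $X$ is the longest repeated context. Its
earlier occurrences lie in the blocks $A_mB_{t'}\#$ with $t'\ge t$, and all are preceded by
$a_{j+1}$. The latest one is followed by $\#$, and the others by the correct symbol
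$b_{t+1}$. So the most recent match rule errs. Under update exclusion, both symbols have
count $1$. Then $\#$ receives probability at least $(1-\rho)/2$ before the floor is applied,
and the position costs $\Omega(1)$ bits.

At the corresponding position of the second block, the context $\#X$ has occurred exactly
once, and every shorter context has been followed by two distinct symbols. Hence PPM$^*$
gives $b_{t+1}$ probability $\frac12$ before the floor is applied. There are $(m-1)^2$ pairs
$(j,t)$.
\end{proof}

Finally, context tree weighting (CTW)~\cite{Wil98,WST95} averages over all context trees. Under
its prior, each node below the depth limit, if there is one, is split with probability
$\frac12$. The symbols seen at each leaf are coded by a mixture of memoryless sources.

\begin{proposition}
On $T=(\mathtt0^m\mathtt1)^m$, which has $z\le4$, CTW of any depth outputs $\Omega(\sqrt n)$
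bits.
\end{proposition}
\begin{proof}
The trees in which all the nodes $\mathtt0^j$ with $j<m$ are split have total prior at most
$2^{-m}$. Every other tree has a leaf $\mathtt0^j$ with $j<m$. This leaf sees at least $m$
zeros and $m$ ones, so it contributes a factor of at most $4^{-m}$. Thus $T$ receives
probability at most $2^{1-m}$.
\end{proof}

\section{Converting LZ77 to the LPF Array}\label{sec:algo}

The irreducible values and their positions determine the LPF array: any entry is obtained
from the nearest irreducible value at or before it. For the left-to-right order,
Theorem~\ref{th:basic} implies that this representation can be built without decompressing
the text. We use the following index.

\begin{theorem}[{\cite[Section 6]{KK20}}]\label{th:index}
From the LZ77 parsing of $T$, one can build in $\Oh(z\log^4n)$ time a data structure that,
given a fragment of $T$, finds its leftmost occurrence in $\Oh(\log^3n)$ time.
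\end{theorem}

\begin{theorem}
Given the LZ77 parsing of $T$, all irreducible LPF values for the left-to-right order, and
hence all escapes, can be computed in $\Oh((z+p)\log^4n)=\Oh(z\log^6n)$ time.
\end{theorem}
\begin{proof}
One query to the index of Theorem~\ref{th:index} decides whether a fragment is a copy. We
start at $i=1$. At an irreducible position $i$, we compute $e=i+\LPF[i]$ by binary search,
and we stop if $e>n$. The next irreducible position is the least $i'>i$ with
$i'+\LPF[i']>e$. It is the least $i'\in(i\dd e]$ for which $T[i'\dd e]$ is a copy, or $e+1$ if
there is none. A second binary search finds it, and we stop if $i'>n$. Each irreducible value
takes $\Oh(\log n)$ queries. The escapes are obtained from Observation~\ref{obs:escapes}.
\end{proof}

\end{document}
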